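\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,hyperref}

\title{Weak Monoidal Quillen Pairs as Spans of Strict Monoidal Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ol}{\overline}

\begin{document}

\begin{abstract}
We give a short proof of P\'eroux's theorem that a weak monoidal Quillen pair $(L,R)$ induces a symmetric monoidal left adjoint between Dwyer-Kan localizations, which is an equivalence when the pair is a Quillen equivalence. The weak equivalences $LX\to Y$, with $X$ and $Y$ cofibrant, form a symmetric monoidal category whose two projections are strict symmetric monoidal functors. The first projection becomes invertible after localization, and the derived functor of $L$ is the resulting fraction. No lax or oplax monoidal functor of $\infty$-categories is needed.
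\end{abstract}

\maketitle

\section{Introduction}

Let $L:\sC\to\sD$ be a left Quillen functor between symmetric monoidal model categories with cofibrant units. Inverting the weak equivalences between cofibrant objects turns $\sC$ and $\sD$ into symmetric monoidal $\infty$-categories, see \cite[4.1.7.6]{lurie}. If $L$ is strong symmetric monoidal, its derived functor is symmetric monoidal by a universal property. In examples such as the Dold-Kan correspondence, however, $L$ is only oplax monoidal, and its comparison maps:
\[
L(X\otimes X')\longrightarrow LX\wedge LX',
\]
are weak equivalences on cofibrant objects without being isomorphisms. Schwede and Shipley introduced weak monoidal Quillen pairs in \cite{SS} to treat this situation. P\'eroux's theorem \cite[2.13]{peroux} says that the derived functor is still symmetric monoidal. The purpose of this paper is to give a simpler proof of that result, which is Theorem \ref{thm: main} below.

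The argument of \cite{peroux} extends $L$ to the operator categories over finite pointed sets, and checks that coCartesian edges are preserved after localization. The corresponding result for \emph{lax} monoidal functors is due to Blumberg, Gepner and Tabuada \cite[3.5]{BGT}, see also \cite[1.2]{safronov}. For an oplax functor the extension is not defined as it stands, since a map $X\otimes X'\to Z$ yields only a zig-zag $LX\wedge LX'\leftarrow L(X\otimes X')\to LZ$. One can complete the argument by running it in the opposite categories. This requires in addition the opposite of a symmetric monoidal $\infty$-category \cite[2.4.2.7]{lurie}, and its compatibility with nerves and with localization.

We instead remove the oplax structure before any $\infty$-category appears. Let $\sE$ be the category of weak equivalences $LX\to Y$ with $X$ and $Y$ cofibrant. The axioms of a weak monoidal Quillen pair make $\sE$ symmetric monoidal, in such a way that the projections to the categories of cofibrant objects:
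\[
\sC_c\xleftarrow{\ P\ }\sE\xrightarrow{\ Q\ }\sD_c,
\]
are \emph{strict} symmetric monoidal. The functor $P$ is a deformation retraction, and after localization $L$ becomes $QP^{-1}$. Four one-line identities in the ordinary category $\sD$ account for all the coherence. They replace the extension to operator categories, the $n$-fold comparison maps, the analysis of coCartesian edges, and the passage to opposites.

The comma construction is not new. Its monoidal structure is an instance of Lack's limits for lax morphisms \cite{lack}, and Bourke uses it to represent lax morphisms by spans of strict ones \cite[Section 4]{bourke}. The retraction follows the pattern of Brown's factorization lemma \cite{brown}. Closest to our argument is the work of Bacard \cite{bacard}. Given a weak monoidal Quillen pair, he constructs monoidal model structures on the whole comma category, including a Bousfield localization, in order to replace a lax monoidal Quillen functor by a strong one. Our contribution is the observation that restricting to the full subcategory $\sE$ proves P\'eroux's theorem directly, with no model structure to construct.

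Section \ref{sec: main} recalls the facts about localization that we use and proves the theorem. Section \ref{sec: coalgebras}, which is not needed for the proof, identifies the structure maps of the derived functor and its effect on coalgebras.

\section{The Dwyer-Kan Localization of a Weak Monoidal Quillen Pair}\label{sec: main}

We write $\N$ for the nerve, and work in a universe in which our categories are small. Model categories are not required to have functorial factorizations.

\subsection{The General Definition}

\begin{defi}[{\cite[1.3.4.1]{lurie}}]\label{def: localization}
Let $\sA$ be a category with a class $\W$ of morphisms, called weak equivalences. Its \emph{Dwyer-Kan localization} is a functor of $\infty$-categories $\N(\sA)\to\N(\sA)[\W^{-1}]$ such that, for every $\infty$-category $\mathcal{X}$, the restriction:
\[
\mathsf{Fun}\big(\N(\sA)[\W^{-1}],\mathcal{X}\big)\longrightarrow\mathsf{Fun}\big(\N(\sA),\mathcal{X}\big),
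\]
is fully faithful, with essential image the functors that invert $\W$.
\end{defi}

A functor $F$ that preserves weak equivalences thus induces a functor $\ol F$ of localizations, compatibly with composition. By full faithfulness, a natural weak equivalence $F\to G$ between two such functors induces an equivalence $\ol F\simeq\ol G$.

For a model category $\sM$, write $\sM_c$ and $\sM_f$ for the full subcategories of cofibrant and of fibrant objects. Let $L:\sC\rightleftarrows\sD:R$ be a Quillen adjunction. By Ken Brown's lemma \cite[1.1.12]{hovey}, the restrictions $L:\sC_c\to\sD_c$ and $R:\sD_f\to\sC_f$ preserve weak equivalences. Their localizations are the \emph{derived functors} $\bL=\ol L$ and $\bR=\ol R$. Like \cite{peroux}, we quote the following fact, in which monoidal structures play no role.

\begin{prop}[{\cite[1.3.4, 1.5.1]{hinich}}]\label{prop: adjunction}
For every model category $\sM$, the inclusions $\sM_c\subseteq\sM\supseteq\sM_f$ induce equivalences of Dwyer-Kan localizations. Under these identifications, the derived functors of a Quillen adjunction form an adjunction $\bL\dashv\bR$ of $\infty$-categories.
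\end{prop}

\subsection{Symmetric Monoidal Localization}

The first statement below defines the symmetric monoidal $\infty$-categories that appear in the theorem.

\begin{prop}[{\cite[4.1.7.4, 2.1.3.8]{lurie}, see also \cite[A.5]{NS}}]\label{prop: monoidal}\leavevmode
\begin{enumerate}
\item Let $\sA$ be a symmetric monoidal category. Let $\W$ be a class of morphisms that contains the isomorphisms and is closed under composition and tensor products. Then $\N(\sA)\to\N(\sA)[\W^{-1}]$ refines to a symmetric monoidal functor, which is universal among symmetric monoidal functors out of $\N(\sA)$ that invert $\W$.
\item A symmetric monoidal functor of $\infty$-categories whose underlying functor is an equivalence has a symmetric monoidal inverse.
\end{enumerate}
\end{prop}

A symmetric monoidal functor $F$ of ordinary categories is \emph{strict} if it preserves the tensor product, the unit and the constraints on the nose. If such an $F$ preserves weak equivalences, and its source and target are as in (1), then $\ol F$ is symmetric monoidal by universality. This is the only use of the universal property in (1) in our proof.

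Let $\sM$ be a symmetric monoidal model category \cite[4.2.6]{hovey} with cofibrant unit. By the pushout-product axiom and Ken Brown's lemma, both the cofibrant objects and the weak equivalences between them are closed under tensor products. Hence (1) applies to $\sM_c$.

\subsection{Weak Monoidal Quillen Pairs}

We denote the associativity, left unit, right unit and symmetry constraints of any symmetric monoidal category by $a$, $\ell$, $r$ and $\tau$.

\begin{defi}[{\cite[3.6]{SS}, \cite[2.12]{peroux}}]\label{def: weak}
Let $(\sC,\otimes,\bI)$ and $(\sD,\wedge,\bJ)$ be symmetric monoidal model categories whose units are cofibrant. An \emph{oplax symmetric monoidal} (or lax symmetric comonoidal) structure on a functor $L:\sC\to\sD$ consists of a natural map $\delta:L(X\otimes X')\to LX\wedge LX'$ and a map $\varepsilon:L\bI\to\bJ$ such that:
\begin{equation}\label{eq: oplax}
\begin{aligned}
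a\,(\delta\wedge\id)\,\delta&=(\id\wedge\delta)\,\delta\,L(a), &\qquad \ell\,(\varepsilon\wedge\id)\,\delta&=L(\ell),\\
\tau\,\delta&=\delta\,L(\tau), & r\,(\id\wedge\varepsilon)\,\delta&=L(r).
\end{aligned}
\end{equation}
A Quillen adjunction $L:\sC\rightleftarrows\sD:R$ with such a structure on $L$ is a \emph{weak monoidal Quillen pair} if:
\begin{enumerate}
\item[(i)] the map $\delta$ is a weak equivalence whenever $X$ and $X'$ are cofibrant;
\item[(ii)] the map $\varepsilon$ is a weak equivalence.
\end{enumerate}
\end{defi}

Condition (ii) is usually stated using a cofibrant replacement of $\bI$, which we may take to be the identity. The axiom involving $\tau$ is discussed in Remark \ref{rem: symmetry}.

\begin{thm}[{\cite[2.13]{peroux}}]\label{thm: main}
Let $L:\sC\rightleftarrows\sD:R$ be a weak monoidal Quillen pair between symmetric monoidal model categories with cofibrant units. Then the derived functor:
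\[
\bL:\N(\sC_c)[\W_\sC^{-1}]\longrightarrow\N(\sD_c)[\W_\sD^{-1}],
\]
refines to a symmetric monoidal functor, and has right adjoint $\bR$. When the pair is a Quillen equivalence, $\bL$ is an equivalence of symmetric monoidal $\infty$-categories.
\end{thm}

\begin{proof}
Let $\sE$ be the category of triples $(X,Y,f)$, where $X\in\sC_c$, $Y\in\sD_c$ and $f:LX\to Y$ is a weak equivalence. A morphism $(X_0,Y_0,f_0)\to(X_1,Y_1,f_1)$ is a pair of maps $u:X_0\to X_1$ and $v:Y_0\to Y_1$ with $vf_0=f_1L(u)$. Call it a weak equivalence if $u$ and $v$ are. The projections $P:\sE\to\sC_c$ and $Q:\sE\to\sD_c$ preserve weak equivalences.

\medskip
\noindent\emph{Step 1: $P$ and $Q$ are strict symmetric monoidal.} Give $\sE$ the unit $(\bI,\bJ,\varepsilon)$ and the product:
\[
(X,Y,f)\otimes(X',Y',g)=(X\otimes X',\ Y\wedge Y',\ f*g),\qquad\text{where } f*g=(f\wedge g)\,\delta.
\]
These are objects of $\sE$ by (ii) and (i), as $f\wedge g$ is a weak equivalence. Morphisms are tensored componentwise, which gives morphisms of $\sE$ because $\delta$ is natural. By \eqref{eq: oplax} and the naturality of the constraints of $\sD$, we have:
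\begin{align*}
a\,\big((f*g)*h\big)&=\big(f\wedge(g\wedge h)\big)\,a\,(\delta\wedge\id)\,\delta=\big(f*(g*h)\big)\,L(a),\\
\ell\,(\varepsilon*f)&=f\,\ell\,(\varepsilon\wedge\id)\,\delta=f\,L(\ell),\\
r\,(f*\varepsilon)&=f\,r\,(\id\wedge\varepsilon)\,\delta=f\,L(r),\\
\tau\,(f*g)&=(g\wedge f)\,\tau\,\delta=(g*f)\,L(\tau).
\end{align*}
In other words, the pairs $(a,a)$, $(\ell,\ell)$, $(r,r)$ and $(\tau,\tau)$ are morphisms of $\sE$. They are invertible, natural, and satisfy the axioms of a symmetric monoidal category, since all of this holds in each component. By construction $P$ and $Q$ are strict, and the weak equivalences of $\sE$ satisfy the hypotheses of Proposition \ref{prop: monoidal}(1). Hence $\ol P$ and $\ol Q$ are symmetric monoidal functors.

\medskip
\noindent\emph{Step 2: $\ol P$ is an equivalence.} Define $S:\sC_c\to\sE$ by $S(X)=(X,LX,\id)$ and $S(u)=(u,L(u))$. This functor preserves weak equivalences, and satisfies $PS=\id$ and $QS=L$. The maps:
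\begin{equation}\label{eq: counit}
(\id,f):(X,LX,\id)\longrightarrow(X,Y,f),
\end{equation}
form a natural weak equivalence $SP\to\id$. Thus $\ol P$ is an equivalence of $\infty$-categories with inverse $\ol S$.

\medskip
\noindent\emph{Step 3: conclusion.} By Proposition \ref{prop: monoidal}(2), the functor $\ol P$ has a symmetric monoidal inverse $\ol P^{-1}$. The composite $\ol Q\,\ol P^{-1}$ is symmetric monoidal, and its underlying functor is:
\[
\ol Q\,\ol P^{-1}\simeq\ol Q\,\ol S\simeq\ol L=\bL.
\]
It is left adjoint to $\bR$ by Proposition \ref{prop: adjunction}. If the pair is a Quillen equivalence, then $\bL$ induces an equivalence of homotopy categories \cite[I.4, Theorem 3]{quillen}. The unit and counit of $\bL\dashv\bR$ are then invertible in the homotopy categories, and so are equivalences. Therefore $\bL$ is an equivalence, and it is a symmetric monoidal equivalence by Proposition \ref{prop: monoidal}(2).
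\end{proof}

\begin{rem}\label{rem: symmetry}
The axiom $\tau\delta=\delta L(\tau)$ is left implicit in \cite[2.12]{peroux}, and is invoked when the theorem is applied in \cite[Section 4.1]{peroux}. It cannot be omitted. Consider $\mathbb{Z}/2$-graded rational vector spaces, with the isomorphisms as weak equivalences and all maps as fibrations and cofibrations. Give one copy the plain symmetry and another the Koszul symmetry. The identity functor between them is a strong monoidal Quillen equivalence. It has no symmetric monoidal structure, because $\tau$ acts on the square of an odd line by $1$ in the source and by $-1$ in the target.

Without this axiom, the proof above with $\tau$ deleted shows that $\bL$ is a monoidal functor of $\infty$-categories, since Proposition \ref{prop: monoidal} also holds for monoidal categories. This version applies to normalized chains with the Alexander-Whitney map.
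\end{rem}

\section{Coalgebras and the Dold-Kan Correspondence}\label{sec: coalgebras}

We keep the notation of the proof, and give $\bL$ the symmetric monoidal structure of $\ol Q\,\ol P^{-1}$.

\subsection{The Structure Maps}

The functor $S$ is oplax symmetric monoidal through the weak equivalences:
\[
(\id,\delta):S(X\otimes X')\longrightarrow SX\otimes SX',\qquad(\id,\varepsilon):S\bI\longrightarrow(\bI,\bJ,\varepsilon),
\]
because the axioms \eqref{eq: oplax} hold in each component. Moreover, $PS=\id$ and $QS=L$ as oplax symmetric monoidal functors.

\begin{prop}
Assume the hypotheses of Theorem \ref{thm: main}.
\begin{enumerate}
\item On homotopy categories, the structure isomorphisms $\bL(X\otimes X')\to\bL X\wedge\bL X'$ and $\bL\bI\to\bJ$ are the classes of $\delta$ and $\varepsilon$.
\item If $X$ is a strict coalgebra in $\sC_c$, then $\bL$ sends the $\mathbb{A}_\infty$-coalgebra defined by $X$ to the one defined by the strict coalgebra $LX$. The same holds for cocommutative coalgebras and $\mathbb{E}_\infty$-coalgebras.
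\end{enumerate}
\end{prop}

\begin{proof}
By construction there is an equivalence $\theta:\bL\ol P\simeq\ol Q$ of symmetric monoidal functors, and $\theta_{SX}$ is our identification of $\bL X$ with $LX$. By naturality along \eqref{eq: counit}, the component of $\theta$ at $(X,Y,f)$ is the class of $f$. Since $\theta$ is monoidal, the structure isomorphisms of $\bL$ are its components at $SX\otimes SX'=(X\otimes X',LX\wedge LX',\delta)$ and at $(\bI,\bJ,\varepsilon)$. This proves (1). For (2), the oplax structure of $S$ makes $SX$ a coalgebra in $\sE$, cocommutative if $X$ is. Its projections are the coalgebras $X$ and $LX$, so $\theta$ gives the required equivalence.
\end{proof}

\begin{rem}
Our construction agrees with any other that respects composition. Suppose a rule assigns a symmetric monoidal functor of localizations to each oplax symmetric monoidal functor that preserves weak equivalences and whose structure maps are weak equivalences. Suppose that, up to equivalence, it preserves composites and sends each strict $F$ to $\ol F$. From $PS=\id$ it must send $S$ to $\ol P^{-1}$, and from $QS=L$ it must then send $L$ to $\ol Q\,\ol P^{-1}$.
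\end{rem}

\subsection{The Derived Dold-Kan Equivalence}

Let $k$ be a commutative ring. The shuffle map makes the normalization functor from simplicial $k$-modules to non-negatively graded chain complexes lax symmetric monoidal. Its left adjoint $\Gamma$ is therefore oplax symmetric monoidal. The two form a weak monoidal Quillen equivalence for the projective model structures \cite[Section 4]{SS}, and both units are cofibrant. Theorem \ref{thm: main} thus recovers the following.

\begin{cor}[{\cite[4.1, 4.2]{peroux}}]
The functor $\Gamma$ induces a symmetric monoidal equivalence between the Dwyer-Kan localizations of $\mathsf{Ch}^{\geq0}_k$ and $\mathsf{sMod}_k$. Consequently it identifies their $\infty$-categories of $\mathcal{O}$-coalgebras, for every $\infty$-operad $\mathcal{O}$.
\end{cor}

\end{document}
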